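\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\oST}{\overline{\mathrm{ST}}}
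\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Valuative criteria for stacks of Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic $0$ the stack of curves with prescribed simple
singularities is $\Theta$-complete and \textsf{S}-complete relative to the stack
of all log canonically polarized reduced Gorenstein curves. We also show that in
genus at least $3$ the latter stack is not contained in any $\Theta$-complete or
\textsf{S}-complete stack of curves, even if one allows non-reduced and
unpolarized curves. These results answer two questions of Gori, Modin and
Pernice. The same obstruction yields two modular compactifications of $\cM_{g,n}$
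that do not lie in a common \textsf{S}-complete stack of curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many moduli spaces are found in two steps. One first writes down a large
algebraic stack that contains all conceivable degenerations of the objects of
interest, and then selects an open substack by a stability condition. In
characteristic $0$, the existence of a separated good moduli space for the open
substack is decided by two valuative criteria, $\Theta$-completeness and
\textsf{S}-completeness \cite[Thm.~A]{AHLH}. For sheaves on a projective variety
the large stack, that of all coherent sheaves, already satisfies both criteria.
It then only remains to check them for an open immersion, which is much easier.

For curves the large stack has been missing. Gori, Modin and Pernice
\cite{GMP1,GMP} studied the stack $\cM^r_{g,n}$ of log canonically polarized
curves whose singularities are of type $A_m$ with $m\le r$. They showed that in
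general it satisfies neither criterion, although the inclusions
$\cM^r_{g,n}\subset\cM^{r'}_{g,n}$ satisfy both. This led them to ask whether
curves admit a $\Theta$-complete and \textsf{S}-complete ambient stack, playing
the role of the stack of coherent sheaves \cite[Question~1.1]{GMP}. As a
candidate they considered the stack $\cG_{g,n}$ of reduced connected Gorenstein
curves with ample log dualizing sheaf. They asked whether the inclusion
$\cM^r_{g,n}\subset\cG_{g,n}$ satisfies the two criteria
\cite[Question~1.2]{GMP}.

Our first result gives a positive answer to the second question, and does so for
all simple singularities. We work over an algebraically closed field $k$ of
characteristic $0$. For a set $\Sigma$ of $ADE$ types that is closed under
deformation, let $\cM^\Sigma_{g,n}\subset\cG_{g,n}$ be the open substack of
curves all of whose singularities have type in $\Sigma$.

\begin{thmx}\label{T:A}
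For all $g$, $n$ and $\Sigma$, the open immersion
$\cM^\Sigma_{g,n}\subset\cG_{g,n}$ is $\Theta$-complete and \textsf{S}-complete.
In particular this holds for $\cM^r_{g,n}\subset\cG_{g,n}$ for every $r\ge0$.
\end{thmx}

The main text contains a more precise statement, Theorem~\ref{T:partner}, which
applies to arbitrary Gorenstein singularities.

Two difficulties are pointed out in \cite{GMP}. Automorphism groups in
$\cG_{g,n}$ need not be reductive, and the deformation space of a Gorenstein
singularity with $\bG_m$-action can have weights of both signs. We avoid both by
looking at the weights on the branches of the singularity instead. Unless the
singularity is a node, the Gorenstein condition forces these weights to have the
same sign. The test objects of the two criteria each contain two lines through
their closed point, and this sign singles out a line along which the singularity
persists.

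Our second result concerns the first question. By a \emph{stack of curves} we
mean a locally noetherian algebraic stack $\cX$ over $k$, together with a proper
representable morphism $\cC\to\cX$ whose fibers have dimension at most $1$. We
do not require the fibers to be reduced or polarized, and we impose no condition
on the diagonal of $\cX$. We say that $\cX$ \emph{contains} a moduli stack of
curves $\cU$ if there is a morphism $\cU\to\cX$ along which $\cC$ pulls back to
the universal curve.

\begin{thmx}\label{T:B}
Let $\cX$ be a stack of curves.
\begin{enumerate}
\item Let $g\ge2$ and $(g,n)\neq(2,0)$. Suppose that $\cX$ contains $\cG_{g,n}$,
or just $\cM^\Sigma_{g,n}$ for some $\Sigma$ with $D_5\in\Sigma$. Then $\cX$ is
neither $\Theta$-complete nor \textsf{S}-complete.
\item Let $g\ge1$ and $n\ge4$. There are two modular compactifications
$\Mbar_{g,n}(\cZ_1)$ and $\Mbar_{g,n}(\cZ_2)$ in the sense of Smyth \cite{Smyth}
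such that $\cX$ is not \textsf{S}-complete if it contains their union.
\end{enumerate}
\end{thmx}

Thus the candidate $\cG_{g,n}$ cannot be repaired by adding further curves, and
no other stack of curves can serve as an ambient stack for all modular
compactifications. In both parts it is the existence of the required extension
that fails. We exhibit a family of curves over the punctured plane which has no
extension across the origin. The reason is the presence of a line bundle of
degree $0$ and infinite order. This mechanism goes back to the examples of
non-finitely generated algebras of Rees \cite{Rees} and Zariski \cite{Zariski}.
What has to be shown here is that it applies to every possible polarization of
an extension.

The question of \cite{GMP} on ambient stacks is phrased informally, so let us
say what Theorem~\ref{T:B} leaves open. It does not exclude an ambient stack some
of whose points are not curves. Nor does it exclude a stack of curves that is
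only required to contain $\cM^r_{g,n}$.

\subsubsection*{Applications}

Gori, Modin and Pernice construct an open substack
$\cU^r_{g,n}\subset\cM^r_{g,n}$ with the following property: for $g\ge2$ and
$r\le 2g-5$, no strictly larger open substack of $\cM^r_{g,n}$ has a separated
good moduli space \cite[Main Theorem]{GMP}. Theorem~\ref{T:A} shows that one
cannot get around this by admitting worse Gorenstein singularities.

\begin{corx}\label{C:C}
Let $\cU\subset\cG_{g,n}$ be a quasi-compact open substack with a separated good
moduli space. Then $\cU\cap\cM^\Sigma_{g,n}$ has a separated good moduli space
for every $\Sigma$. In particular, if $g\ge2$, $r\le2g-5$ and
$\cU\supset\cU^r_{g,n}$, then $\cU\cap\cM^r_{g,n}=\cU^r_{g,n}$.
\end{corx}

\section{Preliminaries}

In this section we fix notation for the valuative criteria and collect the facts
on curve singularities that we need. An object of $\cG_{g,n}$ is a flat proper
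family of connected reduced Gorenstein curves of arithmetic genus $g$, with $n$
disjoint sections $\sigma_i$ in the smooth locus, such that
$\omega(\sum\sigma_i)$ is relatively ample. This is an algebraic stack, locally
of finite type over $k$, with affine diagonal.

\subsection{Reminder on the valuative criteria}

For a DVR $R$ over $k$ with uniformizer $\pi$, put
\[
\Theta_R=[\Spec R[s]/\bG_m],\qquad
\oST_R=[\Spec\big(R[s,t]/(st-\pi)\big)/\bG_m],
\]
where $s$ and $t$ have weights $1$ and $-1$. Each of these stacks has a unique
closed point $0$. A morphism $\cX\to\mathcal{Y}$ is \emph{$\Theta$-complete} if
it has the unique lifting property with respect to all inclusions
$\Theta_R\smallsetminus0\subset\Theta_R$. It is \emph{\textsf{S}-complete} if the
same holds for all inclusions $\oST_R\smallsetminus0\subset\oST_R$; see
\cite[\S3]{AHLH}, where the first property is called $\Theta$-reductivity. Both
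properties are stable under composition and under base change along open
immersions.

A morphism $\oST_R\smallsetminus0\to\cX$ consists of two $R$-points of $\cX$ and
an isomorphism of their generic fibers. For an open immersion $\cU\subset\cX$,
the criteria say that a morphism from $\Theta_R$ or $\oST_R$ to $\cX$ sends $0$
to $\cU$ as soon as it sends all other points to $\cU$.

\begin{thm}[{\cite[Thm.~A]{AHLH}}]\label{T:existence}
An algebraic stack of finite type over $k$ with affine diagonal has a separated
good moduli space if and only if it is $\Theta$-complete and \textsf{S}-complete.
\end{thm}

\subsection{Reminder on Gorenstein curve singularities}

Let $\cO$ be the complete local ring of a reduced curve at a closed point, over
an algebraically closed field $\kappa$ of characteristic $0$. Let
$\widetilde\cO=\prod_{i=1}^b\kappa[\![z_i]\!]$ be its normalization and
$\delta=\dim\widetilde\cO/\cO$. The conductor has the form
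$\prod_i z_i^{c_i}\kappa[\![z_i]\!]$, and we call the unordered tuple
$(c_1,\dots,c_b)$ the \emph{conductor exponents}. At a singular point they are
all positive.

The dualizing module $\omega$ consists of the meromorphic forms $\eta$ on the
branches with $\sum_i\Res_i(f\eta)=0$ for all $f\in\cO$. Conversely, $\cO$ is
the annihilator of $\omega$ under this pairing. If $\cO$ is Gorenstein, then a
generator of $\omega$ has a pole of order exactly $c_i$ on the $i$-th branch, and
\begin{equation}\label{E:delta}
c_1+\dots+c_b=2\delta .
\end{equation}
For all this see \cite[Ch.~IV, \S3]{Serre}.

\begin{lem}\label{L:node}
A Gorenstein singularity with $c_i=1$ for some $i$ is a node.
\end{lem}

\begin{proof}
Say $c_1=1$. Then $b\ge2$ by \eqref{E:delta}. The form
$(dz_1/z_1,-dz_2/z_2,0,\dots,0)$ lies in $\omega$, so it equals $f\eta$ for a
generator $\eta$ and some $f\in\cO$. Looking at the first branch, we see that $f$
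is a unit. Hence $b=2$ and $c_1=c_2=1$, which characterizes the node.
\end{proof}

Suppose that $\bG_m$ acts on a reduced curve. The action lifts to the
normalization, and it fixes each singular point and each point above it. The
\emph{weight} $a_i\in\bZ$ of a branch is the weight of the cotangent line at the
corresponding point of the normalization. It vanishes if and only if the action
on the corresponding component is trivial.

\begin{lem}\label{L:signs}
At a Gorenstein singular point, $a_i(c_i-1)$ is independent of $i$. If the point
is not a node, then the $a_i$ are all positive, all negative or all zero.
\end{lem}

\begin{proof}
The fiber of the dualizing sheaf at the point is a one-dimensional representation
of $\bG_m$. Pulling back to the $i$-th branch identifies it with the line spanned
by $z_i^{-c_i}dz_i$, which has weight $a_i(1-c_i)$. This proves the first claim.
The second follows since all $c_i\ge2$ by Lemma~\ref{L:node}.
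\end{proof}

This relation between weights and pole orders is familiar from the study of
Gorenstein curves with $\bG_m$-action; see \cite{AFS,ChenYu}.

\subsection{The example of cones}

\begin{defn}
A \emph{cone} is a finitely generated reduced graded $\kappa$-algebra
$A=\bigoplus_{d\ge0}A_d$ of pure dimension $1$ with $A_0=\kappa$. Its invariants
and its type are those of the singularity at the vertex.
\end{defn}

The normalization of a cone is $\widetilde A=\prod_i\kappa[z_i]$ with
$\deg z_i=a_i>0$. The cone can be recovered from the complete local ring $\cO$ at
the vertex as the associated graded ring for the filtration
\begin{equation}\label{E:filtration}
F^d\cO=\{f\in\cO \mid a_i\ord_i(f)\ge d\text{ for all }i\}.
\end{equation}

If $A$ is Gorenstein, then its dualizing module has a homogeneous generator
$\eta=(\rho_iz_i^{-c_i}dz_i)_i$ with all $\rho_i\in\kappa^\times$. Put
$\ell=a_i(c_i-1)$. If $\ell>0$, the residue pairing shows that
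\begin{equation}\label{E:hyperplane}
A_\ell=\Big\{(\lambda_iz_i^{c_i-1})_i \;\Big|\; \sum_i\rho_i\lambda_i=0\Big\}.
\end{equation}
In particular, no element of $A_\ell$ is non-zero on exactly one branch.

Every simple singularity is the vertex of a cone. Except for the node, the
weights of this cone are proportional to the numbers $1/(c_i-1)$. So by
\eqref{E:filtration} the cone is determined by the singularity, up to rescaling
the grading.

\begin{lem}\label{L:rigid}
Let $A$ and $A'$ be Gorenstein cones with the same Hilbert function, over
possibly different algebraically closed fields of characteristic $0$. Then they
have the same conductor exponents. If $A'$ has a simple singularity, then $A$ has
a simple singularity of the same type.
\end{lem}

\begin{proof}
For $d\gg0$ we have $\dim A_d=\#\{i \mid a_i\text{ divides }d\}$. The right hand
side is periodic in $d$, so the Hilbert function determines it for all $d\ge1$.
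By M\"obius inversion it determines the weights $a_i$. It therefore also
determines $\delta=\sum_d(\dim\widetilde A_d-\dim A_d)$. Finally
$2\delta=\sum_i(1+\ell/a_i)$ determines $\ell$, and hence the $c_i$.

Suppose now that $A'$ has a simple singularity. The case of a node follows from
Lemma~\ref{L:node}. A cone with one branch is spanned by monomials, and so is
determined by its Hilbert function. After rescaling the grading, the remaining
cases are the subalgebras of $\widetilde A'$ generated by the following elements
$X$ and $Y$:
\[
\begin{array}{l|c|c|c|c|c}
\text{type}&(c_i)&(a_i)&\ell&X&Y\\ \hline
A_{2h-1},\ h\ge2&(h,h)&(1,1)&h-1&(z_1,z_2)&(z_1^h,0)\\
D_{2h+1},\ h\ge2&(2h,2)&(1,2h-1)&2h-1&(z_1^2,0)&(z_1^{2h-1},z_2)\\
D_{2h+2},\ h\ge1&(h+1,h+1,2)&(1,1,h)&h&(z_1,z_2,0)&(0,z_2^h,z_3)\\
E_7&(5,3)&(1,2)&4&(z_1^2,z_2)&(z_1^3,0)
\end{array}
\]
Since $A$ and $A'$ have the same $\delta$, it suffices to show that $A$ contains
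$X$ and $Y$ after rescaling the $z_i$. By hypothesis, $A$ is non-zero in the
degrees of $X$ and $Y$.

In type $A_{2h-1}$, the $\ell$-th power of a non-zero element of $A_1$ lies in
\eqref{E:hyperplane}. So both entries of this element are non-zero, and we may
assume that it is $X$. The element $Y$ lies in the conductor.

In type $D_{2h+1}$, the element $X$ spans $\widetilde A_2$, so it lies in $A$.
By \eqref{E:hyperplane} we have $Y\in A$ after rescaling $z_2$.

In type $D_{2h+2}$, there is a non-zero element
$(\lambda_1z_1,\lambda_2z_2,0)\in A_1$. For $h=1$ this follows from
\eqref{E:hyperplane}, and for $h\ge2$ every element of degree $1$ has this form.
Its $h$-th power lies in \eqref{E:hyperplane}, so $\lambda_1\lambda_2\ne0$ and we
may assume that it is $X$. By \eqref{E:hyperplane} we then have $Y\in A$ after
rescaling $z_3$.

In type $E_7$, the square of a non-zero element of $A_2$ lies in
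\eqref{E:hyperplane}, so we may assume that this element is $X$. The element $Y$
spans $\widetilde A_3$, so it lies in $A$.
\end{proof}

\section{Persistence of singularities}

The goal of this section is the following refinement of Theorem~\ref{T:A}.

\begin{thm}\label{T:partner}
Let $R$ be a complete DVR over $k$ with algebraically closed residue field
$\kappa$. Consider a morphism from $\Theta_R$ or $\oST_R$ to $\cG_{g,n}$, and let
$x$ be a singular point of the curve $C_0$ over $0$. Then the geometric fiber
over some point other than $0$ has a singular point $y$ such that
\begin{enumerate}
\item $x$ and $y$ have the same conductor exponents; and
\item if $y$ is a simple singularity, then $x$ is a simple singularity of the
same type.
\end{enumerate}
\end{thm}

We call a point $y$ with these two properties a \emph{partner} of $x$. We first
construct partners in two kinds of one-parameter families, and then reduce the
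theorem to these cases.

We will use the following charts. Let $\cC\to B$ be a $\bG_m$-equivariant family
in $\cG_{g,n}$ over an affine noetherian scheme. Let $x$ be a singular point of
the fiber $C_0$ over a fixed closed point with residue field $\kappa$. Some power
of the log dualizing sheaf has a homogeneous section that is non-zero at $x$ and
vanishes on all components of $C_0$ not containing $x$. We call its non-vanishing
locus $\Spec A$ a \emph{chart at $x$}, and we write $\Spec\bar A$ for its
intersection with $C_0$. The rings $A$ and $\bar A$ are $\bZ$-graded.

If all weights at $x$ are zero, then $\bar A=\bar A_0$. If all weights at $x$ are
positive, then $\bar A$ is a cone with vertex $x$. Indeed, each component of
$\Spec\bar A$ is then an affine curve consisting of $x$ and one further orbit.

\subsection{Families with trivial action on the base}

\begin{lem}\label{L:fixed-base}
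Let $\cC\to\Spec R$ be a family in $\cG_{g,n}$ with an action of $\bG_m$ over
$R$, where $R$ is as in Theorem~\ref{T:partner}. Let $x$ be a singular point of
the special fiber all of whose weights are positive. Then $x$ has a partner on
the geometric generic fiber.
\end{lem}

\begin{proof}
Choose a chart $\Spec A$ at $x$. The $R$-algebra $A_0$ is flat and finitely
generated, and $A_0/\pi A_0=\kappa$. Since $R$ is henselian, $A_0$ is the product
of $R$ and an algebra in which $\pi$ is invertible. Replacing $A$ by the
corresponding factor, we may assume that $A_0=R$.

Each $A_d$ is now a finite flat $R$-module, hence free of rank $\dim\bar A_d$.
Therefore the geometric generic fiber of $\Spec A$ is a Gorenstein cone with the
same Hilbert function as $\bar A$. By Lemma~\ref{L:rigid}, its vertex is a
partner of $x$.
\end{proof}

\subsection{Isotrivial families}

\begin{lem}\label{L:isotrivial}
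Let $\cC\to\Spec\kappa[\tau]$ be a $\bG_m$-equivariant family in $\cG_{g,n}$,
where $\tau$ has weight $-1$. Let $x$ be a singular point of the fiber over
$\tau=0$ whose weights are all zero or all positive. Then $x$ has a partner on
the fiber over $\tau=1$.
\end{lem}

\begin{proof}
Choose a chart $\Spec A$ at $x$, so that $\bar A=A/\tau A$. The ring
$O=A[\tau^{-1}]_0\cong A/(\tau-1)$ defines an open subset of the fiber over $1$.
It has the decreasing multiplicative filtration $F^d=\tau^dA_d$, with
$\gr O=\bar A$. Since $\bar A_d=0$ for $d<0$, we have $F^0=O$. Put $\fn=F^1$, and
let $e\ge1$ bound the degrees of a finite set of homogeneous generators of $A$.
Then for $d\ge1$
\begin{equation}\label{E:adic}
\fn^d\subset F^d\subset\fn^{\lceil d/e\rceil}.
\end{equation}

Suppose first that all weights are zero. Then $F^d=\fn$ for all $d\ge1$, so
$\fn=\fn^2$ by \eqref{E:adic}. Hence $\Spec\bar A=\Spec O/\fn$ is open in
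$\Spec O$, and $x$ corresponds to a point with an isomorphic local ring.

Suppose now that all weights are positive. Then $O/\fn=\kappa$, so $\fn$ defines
a point $y$. Let $\cO$ be the complete local ring at $y$, and let
$\prod_j\kappa[\![u_j]\!]$ be its normalization. We claim that the filtration
$F^d\cO$ has the form \eqref{E:filtration}.

As $\bar A$ is reduced, the local ring of $A$ at the generic point of the $i$-th
component of $\Spec\bar A$ is a DVR with uniformizer $\tau$. Let
$\nu_i\colon O\to\bZ\cup\{\infty\}$ be the resulting valuation. An element of $A$
is divisible by $\tau$ if and only if it vanishes at all of these generic points.
Therefore
\[
F^d=\{f\in O\mid\nu_i(f)\ge d\text{ for all }i\}.
\]
Each $\nu_i$ is a valuation on the function field of a component of $\Spec O$,
centered at $y$. So $\nu_i=e_i\ord_{j(i)}$ for some branch $j(i)$ at $y$ and some
integer $e_i>0$. By \eqref{E:adic}, the ideal $F^d\cO$ is described by the same
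inequalities.

For each $i$ there is a homogeneous element of $\bar A$ that is non-zero on the
$i$-th component only. It lifts to some $f\in O$ with $\nu_i(f)<\nu_{i'}(f)$ for
all $i'\neq i$. Hence no two of the $\nu_i$ are proportional, and $i\mapsto j(i)$
is injective. It is also surjective. Otherwise a non-zero element of $\cO$
supported on an omitted branch would lie in $\bigcap_dF^d\cO$, which is zero by
\eqref{E:adic}. This proves the claim, and we may assume that $j(i)=i$.

It follows that $\bar A=\gr\cO$ is a subalgebra of $\prod_i\kappa[u_i]$ of
codimension $\delta(y)$, where $\deg u_i=e_i$. So $x$ and $y$ have the same
$\delta$-invariant, and the $e_i$ are the weights at $x$. The initial forms of
the conductor of $\cO$ lie in $\bar A$, so $c_i(x)\le c_i(y)$ for all $i$. Both
points are Gorenstein, so \eqref{E:delta} forces equality.

Finally, suppose that $y$ is a simple singularity. If it is a node, then so is
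$x$. Otherwise Lemma~\ref{L:signs}, applied to $x$, shows that the $e_i$ are
proportional to the numbers $1/(c_i(y)-1)$. They are thus proportional to the
weights of a cone with vertex $y$. Hence $\bar A=\gr\cO$ is that cone, up to
rescaling the grading.
\end{proof}

\subsection{Proofs of Theorem \ref{T:A} and Corollary \ref{C:C}}

\begin{proof}[Proof of Theorem~\ref{T:partner}]
The morphism is an equivariant family over $B=\Spec R[s]$ or
$B=\Spec R[s,t]/(st-\pi)$.

If $x$ is a node, then near $x$ the family is \'etale locally given by $uv=f$,
with $f$ in the maximal ideal of the henselization of $B$ at $0$. This ring has
dimension $2$, so $f$ also vanishes at a non-closed point. The fiber over that
point has a node.

If $x$ is not a node, we use Lemma~\ref{L:signs}. After possibly replacing the
action by its inverse, the weights at $x$ are all zero or all positive. If they
are zero, we may in addition assume that $s$ has weight $-1$, and we apply
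Lemma~\ref{L:isotrivial} to the line $\Spec\kappa[s]\subset B$.

Suppose that the weights are positive. In the case of $\oST_R$, one of the two
lines $\Spec\kappa[s]$ and $\Spec\kappa[t]$ has a coordinate of weight $-1$, and
we apply Lemma~\ref{L:isotrivial} to it. In the case of $\Theta_R$, we apply
Lemma~\ref{L:fixed-base} to the restriction of the family to $\{s=0\}=\Spec R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Consider a morphism from $\Theta_R$ or $\oST_R$ to $\cG_{g,n}$ that sends the
complement of $0$ to $\cM^\Sigma_{g,n}$. We may replace $R$ by a complete
extension with the same uniformizer and algebraically closed residue field. By
Theorem~\ref{T:partner}, every singular point of $C_0$ has a partner on another
fiber. The partner has type in $\Sigma$, and therefore so does the point itself.
\end{proof}

\begin{rem}
The same proof applies to any open substack of $\cG_{g,n}$ that is defined by a
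list of permitted conductor exponents. An example is the substack of curves all
of whose singularities have $\delta$-invariant at most a given number.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{C:C}]
The stack $\cU$ satisfies both criteria by Theorem~\ref{T:existence}. The
inclusion $\cU\cap\cM^\Sigma_{g,n}\subset\cU$ satisfies them by
Theorem~\ref{T:A}. So Theorem~\ref{T:existence} applies to
$\cU\cap\cM^\Sigma_{g,n}$. The last assertion now follows from the maximality
property of $\cU^r_{g,n}$ recalled in the introduction.
\end{proof}

\section{Families of curves that do not extend}

In this section we prove Theorem~\ref{T:B}. We combine two degenerations of one
smooth curve into a family over the punctured plane. We then show that an
extension of this family forces a relation in the Picard group of the curve.
Since the valuative criteria are tested on all DVRs over $k$, we may enlarge $k$
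and assume that it is uncountable.

\subsection{Reminder on degenerations to a cone}\label{S:cone}

The following construction is classical; compare \cite{Pinkham,ChenYu}. Let $C$
be a smooth connected projective curve. Let $I\subset C$ be a non-empty finite
set, with a positive integer $a_p$ and a local coordinate $z_p$ for each $p\in I$.

Let $\widetilde Y$ be the blow-up of $C\times\Spec k[s]$ in the ideals
$(z_p,s^{a_p})$ at the points $(p,0)$. This surface is normal. Its central fiber
is the nodal curve obtained from $C$ by attaching a rational curve $P_p$ at each
$p\in I$. The order of vanishing along $P_p$ is the monomial valuation with value
$1$ on $s$ and value $a_p$ on $z_p$. The strict transform $\sigma_p$ of
$\{p\}\times\bA^1$ is a section through the smooth locus, and $v_p=s^{a_p}/z_p$
is a coordinate on $P_p\smallsetminus\sigma_p$.

Let $f$ be a function on $C$ that is regular outside $I$ and has a pole of order
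at most $j/a_p$ at each $p\in I$, where $j\ge0$. Then $s^jf$ is regular on
$\widetilde Y\smallsetminus\bigcup\sigma_p$. Its restriction to $P_p$ is a
non-zero multiple of $v_p^{j/a_p}$ if the pole order is exactly $j/a_p$, and is
zero otherwise. For large and divisible $j$, these functions together with $1$
generate $\cO(\sum_p(j/a_p)\sigma_p)$.

This line bundle therefore defines a $\bG_m$-equivariant contraction
$\widetilde Y\to Y$ of the component $C$ onto a normal surface that is projective
over $\bA^1$. We call $Y$ the \emph{degeneration of $C$ defined by $(I,a)$}. Over
$\bG_m$ it is $C\times\bG_m$. Its central fiber is a generically reduced Cartier
divisor on a normal surface, and so is reduced. The normalization of the central
fiber is $\bigsqcup P_p$, and the only possible singular point is the image of
$C$. Comparing arithmetic genera shows that this point has
\begin{equation}\label{E:genus}
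\delta=g(C)+|I|-1.
\end{equation}

\begin{ex}\label{X:D5}
Let $C$ have genus $2$, let $w$ be a Weierstrass point and let $x\neq w$. Take
$I=\{w,x\}$, $a_w=1$ and $a_x=3$. By Riemann--Roch there are functions $f_2$ and
$f_3$ with polar divisors $2w$ and $3w+x$. After rescaling, $s^2f_2$ and $s^3f_3$
restrict to $(v_w^2,0)$ and $(v_w^3,v_x)$ on the central fiber. These elements
generate a cone of type $D_5$, which has $\delta=3$. By \eqref{E:genus}, this is
the singularity of the central fiber.

The conductor exponents are $(4,2)$, so $\omega(\sigma_x)$ has degree $2$ on
$P_w$ and degree $1$ on $P_x$. Hence $(Y,\sigma_x)$ is a family in $\cG_{2,1}$.
\end{ex}

\subsection{The obstruction}

Let $Y_1\to\Spec k[s]$ and $Y_2\to\Spec k[t]$ be the degenerations of the same
curve $C$ defined by $(I_1,a)$ and $(I_2,b)$. Gluing $Y_1\times\bG_m$ and
$\bG_m\times Y_2$ along $C\times\bG_m^2$ gives a $\bG_m^2$-equivariant family
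\[
Y_{12}\to\bA^2\smallsetminus0.
\]
Put $S=\Spec k[\![s,t]\!]$, and let $Y^\circ$ be the pullback of $Y_{12}$ to
$S\smallsetminus0$. This is a normal integral scheme.

\begin{prop}\label{P:obstruction}
Let $\cC\to S$ be a proper morphism of algebraic spaces with fibers of dimension
at most $1$. Suppose that $Y^\circ$ is a closed subspace of
$\cC|_{S\smallsetminus0}$. Then there exist
\begin{itemize}
\item positive integers $\alpha_p$ for $p\in I_1$ and $\beta_p$ for $p\in I_2$,
and
\item a convex polyhedron $N\subset\bR^2_{\ge0}$ with $N+\bR^2_{\ge0}=N$ that
meets both coordinate axes,
\end{itemize}
such that the class in $\Pic(C)\otimes\bR$ of the divisor
\[
Z(u,v)=\sum_{p\in I_1\cup I_2}
\max\Big\{0,\ \frac{\alpha_p-u}{a_p},\ \frac{\beta_p-v}{b_p}\Big\}\cdot p
\]
is constant on the boundary of $N$. Here the second entry of the maximum is
omitted if $p\notin I_1$, and the third is omitted if $p\notin I_2$.
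\end{prop}

For equivariant families, conditions of this kind are familiar from the
description of torus actions by polyhedral divisors \cite{AltmannHausen}. We
assume neither an action nor a polarization on $\cC$, so we give a direct proof.

\begin{proof}
The closed fiber of $\cC$ is a projective scheme. An ample line bundle on it
lifts to all infinitesimal neighborhoods, because the obstructions lie in $H^2$
of a curve. By Grothendieck's existence theorem, $\cC$ is therefore a projective
$S$-scheme.

Let $Y$ be the normalization of the closure of $Y^\circ$ in $\cC$. Choose a very
ample line bundle $L$ on $Y$ whose ring of sections is generated in degree $1$.
The closed fiber has codimension at least $2$ in $Y$, so
$H^0(Y,L^m)=H^0(Y^\circ,L^m)$ for all $m$.

\medskip
\noindent\textit{Description of the sections.}
Over $\{st\ne0\}$ the schemes $Y$ and $C\times S$ agree. Since $C\times S$ is
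regular, the restriction of $L$ to this open subset extends to a line bundle $H$
on $C\times S$. Let $H_0$ be the restriction of $H$ to $C\times0$.

Let $U\subset C$ be an affine open subset on which $H_0$ is trivial. Then $H$ is
trivial on the formal completion along $U\times0$. After choosing a
trivialization, every $\phi\in H^0(C\times S,H^m)[1/st]$ has an expansion
\[
\phi=\sum_{i,j}\phi_{ij}s^it^j,\qquad\phi_{ij}\in\cO(U).
\]

The prime divisors of $Y^\circ$ over $\{st=0\}$ are given by the curves $P_p$ of
the two degenerations. Consider the one over $\{s=0\}$ belonging to $p\in I_1$,
and take $U$ to contain $p$. The order along this divisor of $\phi$, regarded as
a rational section of $L^m$, is
\[
\min_{i,j}\big(a_p\ord_p(\phi_{ij})+i\big)-m\alpha_p .
\]
Here the integer $\alpha_p$ compares local generators of $L$ and $H$. The
divisors over $\{t=0\}$ define integers $\beta_p$ in the same way. With $Z$ as in
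the statement, we obtain
\begin{equation}\label{E:sections}
\phi\in H^0(Y,L^m)\iff
\phi_{ij}\text{ vanishes along }mZ(i/m,j/m)|_U\text{ for all }i,j\text{ and }U.
\end{equation}
Note that each coefficient of $Z$ is a convex function that is non-increasing in
both variables.

\medskip
\noindent\textit{The Newton polyhedron.}
For $\phi\neq0$, let $N(\phi)$ be the convex hull of the sets
$(i,j)+\bR^2_{\ge0}$ with $\phi_{ij}\ne0$. A change of trivialization multiplies
$\phi$ by an invertible power series. This leaves $N(\phi)$ unchanged, and it
multiplies the coefficient at a vertex by the constant term of the series. Hence
$N(\phi)$ is well defined, and the coefficient at a vertex is a non-zero global
section of $H_0^m$.

Let $N$ be the convex hull of the $N(\phi)$, where $\phi$ runs through a finite
set of generators of the $k[\![s,t]\!]$-module $H^0(Y,L)$. Since the ring of
sections is generated in degree $1$, we have
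\begin{equation}\label{E:newton}
N(\phi)\subset mN\quad\text{for all non-zero }\phi\in H^0(Y,L^m).
\end{equation}
Multiplying the identification of $L$ with $H$ by a monomial in $s$ and $t$
translates $N$. We may thus assume that $N$ lies in $\bR^2_{\ge0}$ and meets both
axes.

With this normalization the $\alpha_p$ are positive. Indeed, suppose that
$\alpha_p\le0$. For every $\phi\in H^0(Y,L)$ only exponents $i\ge0$ occur. So the
restriction of $\phi/s^{\alpha_p}$ to the curve $P_p$ over $k(\!(t)\!)$ is
constant. This contradicts the very ampleness of $L$. In the same way
$\beta_p>0$.

\medskip
\noindent\textit{Points of positive degree are interior.}
Put $d(u,v)=\deg H_0-\deg Z(u,v)$. We claim that $d(u,v)>0$ implies that $(u,v)$
lies in the interior of $N$. As $d$ is continuous and $N$ is closed, it suffices
to show that every rational point with $d(u,v)>0$ lies in $N$.

Choose $m>0$ such that $mu$, $mv$ and $mZ(u,v)$ are integral and
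$m\,d(u,v)>2g(C)$. For $i,j\ge0$ put
\[
Z_{ij}=\lceil mZ(u+i/m,v+j/m)\rceil .
\]
These divisors are non-increasing in $i$ and $j$. Hence all the line bundles
$H_0^m(-Z_{ij})$ have degree greater than $2g(C)$, and so have no $H^1$.

Let $J_l\subset H^m/(s,t)^{l+1}H^m$ be the subsheaf of sections
$\sum\psi_{ij}s^it^j$ such that each $\psi_{ij}$ vanishes along $Z_{ij}$. By
monotonicity, this condition does not depend on the trivialization. We have
$J_0=H_0^m(-Z_{00})$ and exact sequences
\[
0\to\bigoplus_{i+j=l}H_0^m(-Z_{ij})\to J_l\to J_{l-1}\to0 .
\]
A non-zero section of $J_0$ therefore lifts successively to all $J_l$. By the
theorem on formal functions, these lifts define a section
$\psi\in H^0(C\times S,H^m)$ with $\psi_{00}\ne0$. By \eqref{E:sections} we have
$s^{mu}t^{mv}\psi\in H^0(Y,L^m)$. Now \eqref{E:newton} shows that $(u,v)\in N$,
which proves the claim.

\medskip
\noindent\textit{The boundary.}
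By the claim, $d\le0$ on the boundary of $N$. A vertex $(i,j)$ of $N$ is a vertex
of $N(\phi)$ for some $\phi\in H^0(Y,L)$. By \eqref{E:sections}, $\phi_{ij}$ is a
non-zero section of $H_0$ that vanishes along $Z(i,j)$. Since $d(i,j)\le0$, its
divisor is exactly $Z(i,j)$. So at every vertex we have $d=0$, and $Z$ has the
class of $H_0$.

On a bounded edge, $d$ is concave, non-positive and zero at both ends, so it
vanishes identically. The coefficients of $Z$ are convex and have constant sum
along the edge, so each of them is affine there. On an unbounded edge the
coefficients of $Z$ are non-increasing, and since $d\le0$ they are constant. In
both cases $Z$ has the class of $H_0$ along the whole edge.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}(1)}

Let $C$ be a curve of genus $2$ with two distinct Weierstrass points $w_1$ and
$w_2$. These have the same class $w$ in $\Pic(C)\otimes\bQ$. Since $k$ is
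uncountable, there is a point $x\in C$ such that $x-w_1$ has infinite order. Then
$w$ and $x$ are linearly independent in $\Pic(C)\otimes\bR$.

Let $Y_1$ and $Y_2$ be the degenerations of Example~\ref{X:D5} for $(w_1,x)$ and
$(w_2,x)$. The sections $\sigma_x$ glue to a section of $Y_{12}$. If
$(g,n)=(2,1)$, we use it as the marking. In all other cases there is a stable
curve of genus $g-2$ with $n+1$ markings, and we attach one such curve to
$Y_{12}$ along this section. The fibers of the resulting family have only nodes
and singularities of type $D_5$. As $D_5$ deforms to a node, we obtain a morphism
\[
[(\bA^2\smallsetminus0)/\bG_m^2]\to\cM^\Sigma_{g,n}\to\cX .
\]

It induces a morphism $\Theta_R\smallsetminus0\to\cX$ for $R=k[\![t]\!]$, and a
morphism $\oST_R\smallsetminus0\to\cX$ for $R=k[\![\pi]\!]$ with $\pi=st$.
Suppose that one of the two extends across $0$. Pulling back $\cC\to\cX$ to $S$,
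we are then in the situation of Proposition~\ref{P:obstruction}.

In this case the class of $Z(u,v)$ is $F(u,v)\,w+\frac13G(u,v)\,x$, where
\begin{align*}
F(u,v)&=\max\{0,\alpha_{w_1}-u\}+\max\{0,\beta_{w_2}-v\},\\
G(u,v)&=\max\{0,\alpha_x-u,\beta_x-v\}.
\end{align*}
So both $F$ and $G$ are constant on the boundary of $N$. This boundary contains
the points $(0,c)$ and $(c,0)$ for $c\gg0$. Evaluating $G$ at these points shows
that its constant value is $\alpha_x=\beta_x>0$. It follows that $\min\{u,v\}=0$
on the whole boundary of $N$, and hence $N=\bR^2_{\ge0}$. But
\[
F(0,0)=\alpha_{w_1}+\beta_{w_2}>\alpha_{w_1}=F(0,c),
\]
a contradiction. \qed

\subsection{Application: Smyth's compactifications}

Let us recall the construction of \cite[\S1]{Smyth}. An \emph{extremal
assignment} $\cZ$ selects in each stable curve a proper subset of the irreducible
components. This subset must depend only on the dual graph and be invariant under
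its automorphisms. Moreover, in a specialization a component of the generic fiber
must be selected if and only if all components of its limit are selected.

A smoothable pointed curve is \emph{$\cZ$-stable} if it is obtained from a stable
curve by contracting each connected component of the selected subcurve to a
singular point. This point is required to have the same genus $\delta-b+1$ as the
contracted curve, and one branch for each attaching node. Markings are allowed to
lie at these points. By \cite[Thm.~1.9]{Smyth}, the $\cZ$-stable curves form an
open substack $\Mbar_{g,n}(\cZ)$ of the stack of smoothable pointed curves, and
this substack is proper over $k$.

For $i=1,2$, let $\cZ_i$ select all components that do not contain the $i$-th
marking. The conditions above are clearly satisfied.

\begin{proof}[Proof of Theorem~\ref{T:B}(2)]
Let $C$ be a smooth curve of genus $g\ge1$, and choose $p,q\in C$ such that $p-q$
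has infinite order. Let $R=k[\![\pi]\!]$. On the constant family $C_R$ consider
the sections
\[
x_1=p,\qquad x_2=q,\qquad x_3=\{z_p=\pi\},\qquad x_4=\{z_q=\pi\},
\]
together with $n-4$ further constant sections, distinct from each other and from
$p$ and $q$. The generic fiber is a point of $\cM_{g,n}$. Its stable limit
consists of $C$, a rational tail at $p$ carrying $x_1$ and $x_3$, and a rational
tail at $q$ carrying $x_2$ and $x_4$.

Let $Y_1$ and $Y_2$ be the degenerations of $C$ defined by $I_1=\{p\}$ and
$I_2=\{q\}$, with $a_p=b_q=1$. The base change of $Y_1$ to $R$ is obtained from
the stable model by contracting all components except the tail at $p$. By
\eqref{E:genus}, their image is a unibranch singularity of genus $g$. So this is
a $\cZ_1$-stable model of the generic fiber. In the same way, $Y_2$ gives a
$\cZ_2$-stable model.

The two models define a morphism $\oST_R\smallsetminus0\to\cX$. Since $Y_1$ and
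$Y_2$ are $\bG_m$-equivariant, the family of curves that it induces on
$S\smallsetminus0$ is $Y^\circ$. If $\cX$ were \textsf{S}-complete, then by
Proposition~\ref{P:obstruction} the divisors $Z(0,c)=\alpha_p\,p$ and
$Z(c,0)=\beta_q\,q$ would have the same class for $c\gg0$. Comparing degrees
gives $\alpha_p=\beta_q>0$. So $p-q$ would have finite order, contrary to our
choice.
\end{proof}

\end{document}
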